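\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\f}{\varphi}
\newcommand{\na}{\mathrm{na}}
\newcommand{\ddc}{\mathrm{dd^c}}
\DeclareMathOperator{\Num}{N^1}
\DeclareMathOperator{\CNum}{CN^1}
\DeclareMathOperator{\WNum}{WN}
\DeclareMathOperator{\BPF}{BPF}
\DeclareMathOperator{\BBPF}{BBPF}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\Hnot}{H^0}

\numberwithin{equation}{section}
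\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}

\title[The Minkowski problem for b-divisors]
{A short solution of the Minkowski problem for b-divisors and
polarized compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jonsson and Wu showed that $\alpha\mapsto\alpha^{n-1}$ is a Lipschitz
homeomorphism, with H\"older inverse, between complete metric spaces of
birational divisor and curve classes. They used this to describe the completion
of the space of numerical classes of polarized compactifications of an affine
variety. We give a short proof of both results, based on two elementary
estimates. The theorem of Dang and Favre that the map is bijective is obtained
along the way, and neither the Diskant inequality nor the differentiability of
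the volume is assumed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic zero and a
quasiprojective variety $X$ over $k$, of dimension $n\ge2$. When $X$ is affine,
Jonsson and Wu~\cite{JW} study the compactifications of $X$ polarized by an
ample effective divisor at infinity. Their main theorem (Theorem~A) and its
complement (Theorem~A') identify the completion of the space of numerical
classes of such compactifications with a space of curve classes. The purpose of
this note is to give simpler proofs of these two theorems. The results
of~\cite{JW} on norms (Theorems~B--D) form a separate topic and are not treated
here.

\medskip\noindent\textbf{The Minkowski problem.}
Let $\BBPF_{n-1}(X)$ be the cone of big and nef b-divisor classes, and
$\BBPF_1(X)$ the cone of base point free b-curve classes whose dual volume
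$\vol^\vee$ is positive; the definitions are recalled in~\S\ref{sec:classes}.
On either cone, the pseudoeffective order gives a distance
\[
\de_\infty(\alpha,\beta):=
\inf\{\delta\ge0\mid e^{-\delta}\alpha\le\beta\le e^\delta\alpha\}.
\]
We prove~\cite[Theorem~A]{JW} in the following explicit form.

\begin{thmA}
The map $\alpha\mapsto\alpha^{n-1}$ is a bijection from $\BBPF_{n-1}(X)$ onto
$\BBPF_1(X)$, and $\de_\infty$ is a complete metric on both cones. If
$\alpha,\beta\in\BBPF_{n-1}(X)$ and
$\delta:=\de_\infty(\alpha^{n-1},\beta^{n-1})$, then
\begin{equation}\label{equ:main}
\frac{\delta}{n-1}\le\de_\infty(\alpha,\beta)\le2n(\delta+\delta^{1/n}).
\end{equation}
In particular, the map is Lipschitz, and its inverse is locally uniformly
H\"older of exponent $1/n$.
\end{thmA}

The proof in~\cite{JW} quotes bijectivity from Dang and
Favre~\cite[Theorem~C]{DF}, and deduces the H\"older bound, with the same
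exponent, from the Diskant inequality~\cite[Theorem~F]{BFJ09},
\cite[Theorem~3.6]{DF}. The proofs of both inputs rest on the differentiability
of the volume function, established in~\cite{BFJ09} through the theory of
positive intersection products. The same is true of the solution of the
Minkowski problem on a fixed variety by Lehmann and Xiao~\cite{LX}.

We replace this material by two estimates, each with a direct proof. Let
$\alpha$ and $\beta$ have volume one. The first estimate says that
\[
x:=(\alpha,\beta^{n-1})\ge1
\quad\text{and}\quad
\alpha\ge\bigl(x-(x^n-1)^{1/n}\bigr)\beta.
\]
It is proved by counting sections on a hyperplane section, and it
gives~\eqref{equ:main}. The second says that if $\alpha$ is Cartier and computes
$\vol^\vee(\mu)=1$ up to a small error $t^2$, then
$\de_\infty(\alpha^{n-1},\mu)=O(t)$. Thus the map has dense image. Its source is
easily seen to be complete, so Theorem~A follows.

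\medskip\noindent\textbf{The Monge--Amp\`ere equation.}
Now let $X$ be affine. Polarized compactifications give rise to the space
$\cH(X)$ of Fubini--Study functions, which lies in the space $\cE(X)$ of psh
functions of positive volume. Let $\MA(\f)=(\ddc\f)^{n-1}$, and let
$\cC_\infty(X)\subset\BBPF_1(X)$ be the set of classes whose dual volume can be
tested on $\cH(X)$; see~\S\ref{sec:psh}. The next statement
is~\cite[Theorem~A']{JW}.

\begin{thmAp}
The set $\cC_\infty(X)$ is the closure of $\MA(\cH(X))$ in
$(\BBPF_1(X),\de_\infty)$; in particular, it is complete. It contains
$\MA(\cE(X))$, and is equal to $\MA(\cE(X))$ if $X$ is smooth.
\end{thmAp}

In~\cite{JW}, density requires a separate variational argument, with an
auxiliary volume function, a uniform differentiability theorem, and a passage
from weak to strong convergence. Here it is a special case of the second
estimate. For smooth $X$, a direct argument with multiplier ideals takes the
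place of the pluripotential theory of~\cite{BJ}.

\medskip\noindent\textbf{Relation to earlier work.}
From~\cite{DF} we use only the construction of the intersection product by
decreasing approximation, which is needed to define $\alpha^{n-1}$. The other
inputs are textbook results: basic properties of the volume, Siu's inequality,
Fujita approximation and, for the last assertion of Theorem~A', standard facts
about multiplier ideals.

The first estimate is a weak form of the Diskant inequality, so our contribution
there is only the proof. Following the ray $\alpha-t\beta$ is the method
of~\cite{Dis,BFJ09}. The induction on hyperplane sections is the one behind the
Le Potier--Simpson bound for $h^0$, see~\cite{Sim} and~\cite[Theorem~3.3]{Lan};
what we observe is that the defect in that bound is monotone along the ray.

The variational approach goes back to Minkowski and Alexandrov, and for curve
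classes to~\cite{Xiao,LX,DF}. Combining Fujita approximation with Siu's
inequality is an idea from~\cite{BDPP,BFJ09}, and approximate minimizers are
used in~\cite{BBGZ,BJ,JW}. What we add is a normalization of the test class for
which the error depends on $n$ alone. The completeness argument is essentially
that of~\cite{JW}. Lemma~\ref{lem:limit} is a version of Demailly's
regularization~\cite{Dem}, in the valuative form developed in~\cite{BFJ08,BJ}.

\medskip\noindent\textbf{Organization.}
Definitions and quoted results are collected in~\S\ref{sec:classes}. The two
estimates and Theorem~A are proved in~\S\ref{sec:Mink}, and Theorem~A'
in~\S\ref{sec:MA}.

\section{Cycle classes and volumes}\label{sec:classes}
In this section we fix notation, following~\cite{JW}, and state the results that
the proof of Theorem~A takes for granted.

\subsection{Numerical classes}
A \emph{model} of $X$ is a smooth projective variety $Y$ with a birational
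morphism to a projective compactification of $X$. The space $\CNum(X)$ of
\emph{Cartier classes} is the direct limit of the real N\'eron--Severi spaces
$\Num(Y)$ under pullback. The spaces $\WNum_{n-1}(X)\supset\CNum(X)$ of
\emph{b-divisor classes} and $\WNum_1(X)$ of \emph{b-curve classes} are the
inverse limits, under pushforward, of the spaces of numerical divisor and curve
classes on the models. The inverse limit topology is called \emph{weak}. A
b-curve class $\mu$ amounts to a linear form $\xi\mapsto(\xi,\mu)$ on
$\CNum(X)$.

In both spaces, $\alpha\le\beta$ means that $\beta-\alpha$ is pseudoeffective on
every model. On a model, the pseudoeffective cones are closed and contain no
line. Hence $\le$ is a weakly closed partial order, and order intervals are
weakly compact by Tychonoff's theorem. By Kleiman's duality, b-curve classes
satisfy $\mu\le\nu$ iff $(\beta,\mu)\le(\beta,\nu)$ for all big and nef
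$\beta\in\CNum(X)$.

The cone $\BPF_{n-1}(X)$ is the weak closure of the set of nef Cartier classes.
The cone $\BPF_1(X)$ is the weakly closed convex cone generated by products of
$n-1$ nef Cartier classes; its elements are nonnegative on pseudoeffective
Cartier classes.

\subsection{Intersection numbers}\label{sec:int}
Intersection numbers on $\BPF_{n-1}(X)$ are defined by means of the following
two facts, see~\cite[\S2 and Theorem~3.2]{DF}.\footnote{Later in~\cite{DF}, the
Diskant inequality is used to replace nets by sequences. We do not need this
refinement.}
\begin{itemize}
\item Each class in $\BPF_{n-1}(X)$ is the weak limit of a decreasing net of nef
Cartier classes.
\item The intersection number of nef Cartier classes extends to a symmetric
function $\BPF_{n-1}(X)^n\to\R_+$ which is additive, homogeneous and increasing
in each variable, and continuous along decreasing nets.
\end{itemize}
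This defines $\vol(\alpha):=(\alpha^n)$ and $\alpha^{n-1}\in\BPF_1(X)$ for
$\alpha\in\BPF_{n-1}(X)$. The \emph{dual volume} of $\mu\in\BPF_1(X)$ is
\begin{equation}\label{equ:dual}
\vol^\vee(\mu):=\inf_\alpha\frac{(\alpha,\mu)}{\vol(\alpha)^{1/n}},
\end{equation}
where $\alpha$ runs over big and nef Cartier classes. (Allowing their decreasing
limits of positive volume does not change the infimum.) The function $\vol^\vee$
is increasing and homogeneous of degree one.

The subcones $\BBPF_{n-1}(X)$ and $\BBPF_1(X)$ are given by $\vol>0$ and
$\vol^\vee>0$, respectively. On each of them, $\de_\infty$ clearly satisfies the
axioms of a metric, apart from finiteness, which will follow
from~\S\ref{sec:Mink}.

\subsection{Volumes of Cartier classes}\label{sec:vol}
Let $Y$ be a model. The volume $\vol(L)=\limsup_m n!\,h^0(mL)/m^n$ of divisors
extends to a continuous function on $\Num(Y)$, homogeneous of degree $n$. It is
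invariant under pullback to higher models, positive exactly on big classes, and
equal to $(\alpha^n)$ on a nef class $\alpha$; see~\cite[\S2.2.C]{Laz}. We need
two more standard results.
\begin{itemize}
\item \emph{Siu's inequality}~\cite[Theorem~2.2.15, Example~2.2.33]{Laz}: for
nef $\alpha,\beta\in\Num(Y)$,
\[
\vol(\alpha-\beta)\ge(\alpha^n)-n(\beta,\alpha^{n-1}).
\]
\item \emph{Fujita approximation}~\cite[Theorem~11.4.4]{Laz}: if
$\xi\in\CNum(X)$ is big, then $\vol(\xi)$ is the supremum of $\vol(\alpha)$ over
all big and nef Cartier classes $\alpha\le\xi$.
\end{itemize}

\section{The Minkowski problem}\label{sec:Mink}
In this section we establish the two estimates and deduce Theorem~A. We write
$x_+:=\max\{x,0\}$.

\subsection{Counting sections}
\begin{lem}\label{lem:count}
Let $H$ be a very ample divisor on a smooth projective variety $Y$ of dimension
$r\ge1$, and set $d:=(H^r)$. For a divisor $L$ on $Y$, set
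\[
x(L):=\frac{(L\cdot H^{r-1})}{d},
\qquad
e(L):=d\,\frac{(x(L)+r)_+^r}{r!}-h^0(Y,L).
\]
Then $0\le e(L-H)\le e(L)$ for all $L$.
\end{lem}
\begin{proof}
We use induction on $r$. Since $e(L-jH)=0$ for $j\gg0$, it is enough to prove
that $e(L-H)\le e(L)$ for all $L$. Set $x:=x(L)$, so that $x(L-H)=x-1$. If
$x<0$, then neither $L$ nor $L-H$ has a nonzero section, and the inequality is
clear. If $x\ge0$, restriction to a general $Z\in|H|$ gives
\[
h^0(Y,L)-h^0(Y,L-H)\le h^0(Z,L|_Z)
\le d\,\frac{(x+r-1)^{r-1}}{(r-1)!}
\le d\,\frac{(x+r)^r-(x+r-1)^r}{r!},
\]
which is the desired inequality. For $r=1$, the middle step holds because $Z$
consists of $d$ points. For $r\ge2$, it is the inductive hypothesis
$e(L|_Z)\ge0$: by Bertini's theorem $Z$ is a smooth variety, and the numbers $d$
and $x$ do not change under restriction.
\end{proof}

\begin{prop}\label{prop:stab}
Let $\alpha,\beta\in\BBPF_{n-1}(X)$ have volume one, and set
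$x:=(\alpha,\beta^{n-1})$. Then $x\ge1$, and $\alpha\ge(x-y)\beta$, where
$y:=(x^n-1)^{1/n}$.
\end{prop}
\begin{proof}
We may assume that $\alpha,\beta$ are nef classes on a model $Y$. Indeed, the
general case follows by taking decreasing Cartier approximations, rescaling them
to volume one, and passing to the weak limit.

For $\xi,\eta\in\Num(Y)$ with $\eta$ big and nef, set
\[
\Delta(\xi,\eta):=\frac{(\xi,\eta^{n-1})_+^n}{(\eta^n)^{n-1}}-\vol(\xi).
\]
With $L$ and $H$ as in Lemma~\ref{lem:count}, we have
$\Delta(L,H)=\liminf_m n!\,e(mL)/m^n$ and $0\le e(mL-mH)\le e(mL)$. Therefore
\[
0\le\Delta(\xi-\eta,\eta)\le\Delta(\xi,\eta)
\]
when $\xi=L$ and $\eta=H$. By homogeneity and continuity, this holds for all
$\xi$ and all big and nef $\eta$. For $\xi=\alpha$ and $\eta=t\beta$, with
$t>0$, it reads
\[
0\le(x-t)_+^n-\vol(\alpha-t\beta)\le x^n-1.
\]
Thus $x\ge1$, and $\vol(\alpha-t\beta)\ge(x-t)^n-y^n>0$ for $0<t<x-y$. Letting
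$t\to x-y$, we see that $\alpha-(x-y)\beta$ is pseudoeffective.
\end{proof}

\begin{cor}\label{cor:dual}
If $\beta\in\BBPF_{n-1}(X)$, then
$\vol^\vee(\beta^{n-1})=\vol(\beta)^{\frac{n-1}{n}}>0$. The quotient
in~\eqref{equ:dual} converges to this value along any net of nef Cartier classes
decreasing to $\beta$.
\end{cor}
\begin{proof}
The convergence holds because intersection numbers are continuous along
decreasing nets. The inequality $x\ge1$ above shows that the quotient is never
less than $\vol(\beta)^{\frac{n-1}{n}}$.
\end{proof}

\subsection{Minimizing sequences}
\begin{prop}\label{prop:min}
Let $\mu\in\BBPF_1(X)$ satisfy $\vol^\vee(\mu)=1$, and let
$0<t\le\frac1{2n}$. If $\alpha$ is a nef Cartier class with $\vol(\alpha)=1$ and
$(\alpha,\mu)\le1+t^2$, then
\[
(1-(n+1)t)\,\alpha^{n-1}\le\mu\le(1+(n+1)t)\,\alpha^{n-1}.
\]
\end{prop}
\begin{proof}
Since $\mu$ is nonnegative on pseudoeffective classes, Fujita approximation
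gives $(\xi,\mu)\ge\vol(\xi)^{1/n}$ for every big $\xi\in\CNum(X)$.

Let $\beta$ be any big and nef Cartier class, scaled so that
$(\beta,\alpha^{n-1})=1$. Then $\vol(\alpha\pm t\beta)\ge1\pm nt>0$, by the
binomial formula for the plus sign and by Siu's inequality for the minus sign.
Hence
\[
1+t^2\pm t(\beta,\mu)\ge(\alpha\pm t\beta,\mu)
\ge(1\pm nt)^{1/n}\ge1+\tfrac1n\log(1\pm nt)\ge1\pm t-nt^2,
\]
where we used $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$. The two signs together
give $|(\beta,\mu)-1|\le(n+1)t$. As $\beta$ was arbitrary, this is the
assertion.
\end{proof}

By rescaling, we obtain
\begin{cor}\label{cor:min}
Let $\mu\in\BBPF_1(X)$, and let $(\alpha_i)$ be a sequence of big and nef
Cartier classes with $(\alpha_i,\mu)/\vol(\alpha_i)^{1/n}\to\vol^\vee(\mu)$.
Then $\de_\infty((c_i\alpha_i)^{n-1},\mu)\to0$ for suitable constants $c_i>0$,
which may be taken rational after a small perturbation.
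\end{cor}

\subsection{Proof of Theorem A}
By Corollary~\ref{cor:dual}, the map takes values in $\BBPF_1(X)$.

\smallskip\noindent\emph{The inequalities~\eqref{equ:main}.}
By Proposition~\ref{prop:stab}, $\de_\infty(\alpha,\beta)$ is finite. If
$\beta\le e^s\alpha$, then $\beta^{n-1}\le e^{(n-1)s}\alpha^{n-1}$ by
monotonicity. This gives the first inequality, and shows that $\delta$ is
finite.

For the second, set $a:=\vol(\alpha)^{1/n}$ and $b:=\vol(\beta)^{1/n}$. Applying
$\vol^\vee$ to $e^{-\delta}\alpha^{n-1}\le\beta^{n-1}\le e^\delta\alpha^{n-1}$
gives $e^{-\delta}\le(b/a)^{n-1}\le e^\delta$. Pairing with nef Cartier classes
decreasing to $\alpha$ gives $(\alpha,\beta^{n-1})\le e^\delta a^n$. The numbers
$x,y$ attached to $\alpha/a$ and $\beta/b$ in Proposition~\ref{prop:stab}
therefore satisfy
\[
x=\frac{(\alpha,\beta^{n-1})}{ab^{n-1}}\le e^{2\delta},
\qquad
\frac yx=(1-x^{-n})^{1/n}\le(2n\delta)^{1/n}\le2\delta^{1/n}.
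\]
Thus $x+y\le xe^{y/x}\le e^{2(\delta+\delta^{1/n})}$. Since
$1=x^n-y^n\le(x-y)(x+y)^{n-1}$, the proposition yields
\[
\beta\le\frac ba\,(x+y)^{n-1}\alpha\le e^{2n(\delta+\delta^{1/n})}\alpha.
\]
Exchanging $\alpha$ and $\beta$ completes the proof of~\eqref{equ:main}. In
particular, the map is injective.

\smallskip\noindent\emph{Completeness of $\BBPF_{n-1}(X)$.}
Let $(\alpha_i)$ be a Cauchy sequence, so that there are $\varepsilon_i\to0$
with $e^{-\varepsilon_i}\alpha_i\le\alpha_j\le e^{\varepsilon_i}\alpha_i$ for
$j\ge i$. As order intervals are weakly compact, the sequence has a weak cluster
point $\alpha\in\BPF_{n-1}(X)$, and
$e^{-\varepsilon_i}\alpha_i\le\alpha\le e^{\varepsilon_i}\alpha_i$ for all $i$.
Hence $\vol(\alpha)>0$ and $\de_\infty(\alpha_i,\alpha)\to0$.

\smallskip\noindent\emph{Surjectivity, and completeness of $\BBPF_1(X)$.}
By~\eqref{equ:main} and the previous step, the image of the map is complete, and
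hence closed in $\BBPF_1(X)$. By Corollary~\ref{cor:min}, it is dense. It is
therefore all of $\BBPF_1(X)$.\qed

\section{Curve classes at infinity}\label{sec:MA}
In this section $X=\Spec R$ is affine, and we prove Theorem~A'.

\subsection{Psh functions and the Monge--Amp\`ere operator}\label{sec:psh}
We first recall the definitions from~\cite{JW}. Let $X^\na$ be the set of
semivaluations $v\colon R\to\R\cup\{+\infty\}$ that are trivial on $k$. For
$f\in R$, set $\log|f|(v):=-v(f)$. For a nonzero finite-dimensional subspace
$V\subset R$, set $\log|V|:=\max_{f\in V}\log|f|$; the maximum can be taken over
any spanning set.

The set $\cH(X)$ of \emph{Fubini--Study functions} consists of the functions
$\max_j\lambda_j^{-1}\log^+|f_j|$ on $X^\na$, where $\lambda_j\in\Q_{>0}$ and
$(f_j)$ is a finite set of generators of the $k$-algebra $R$. Such a function
can be written as $q^{-1}\log|U|$, where $q\in\Z_{>0}$ is sufficiently divisible
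and $U$ is spanned by $1$ and the $f_j^{q/\lambda_j}$. The set $\PSH(X)$ of
\emph{psh functions} consists of the pointwise limits of decreasing nets in
$\cH(X)$.

For $\f\in\PSH(X)$, the class $\ddc\f\in\WNum_{n-1}(X)$ is represented on each
model by the effective divisor $\sum_E\f(\ord_E)E$. Only the finitely many prime
divisors $E$ lying over the boundary contribute. Hence $\ddc$ is increasing, and
takes convergence at every $\ord_E$ to weak convergence. If
$\f=q^{-1}\log|U|\in\cH(X)$ as above, then $q\,\ddc\f$ is the pullback of the
hyperplane class under the generically finite rational map defined by $U$, so it
is a big and nef Cartier class. It follows that $\ddc\f\in\BPF_{n-1}(X)$ for all
psh $\f$. One sets
\[
\MA(\f):=(\ddc\f)^{n-1},
\qquad
\cE(X):=\{\f\in\PSH(X)\mid\vol(\ddc\f)>0\}.
\]
Finally, $\vol^\vee_\infty(\mu)\ge\vol^\vee(\mu)$ is the
infimum~\eqref{equ:dual} taken over $\alpha\in\ddc\cH(X)$ only, and
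\[
\cC_\infty(X):=\{\mu\in\BBPF_1(X)\mid\vol^\vee_\infty(\mu)=\vol^\vee(\mu)\}.
\]

\subsection{Limits of Fubini--Study functions}
Let $\fa$ be a nonzero ideal on a smooth projective variety $\bar X$. Its
multiplier ideals $\cJ(\fa^s)$, $s\in\Q_{>0}$, have the following properties;
see~\cite[\S9.2, Theorem~9.5.20, Corollary~9.4.15]{Laz}.
\begin{itemize}
\item[(a)] We have $\fa^m\subset\cJ(\fa^m)$ for $m\in\Z_{>0}$. If $E$ is a prime
divisor on a model $Y$ over $\bar X$, then
$\ord_E\cJ(\fa^s)\ge s\ord_E(\fa)-A(E)$, where
$A(E):=1+\ord_E(K_{Y/\bar X})$.
\item[(b)] Subadditivity~\cite{DEL}:
$\cJ(\fa^{s+s'})\subset\cJ(\fa^s)\cdot\cJ(\fa^{s'})$.
\item[(c)] Nadel vanishing: if $B,L$ are divisors such that $\cO(B)\otimes\fa$
is globally generated and $L-sB$ is ample, then
$\cO(K_{\bar X}+L)\otimes\cJ(\fa^s)$ has no higher cohomology.
\end{itemize}

\begin{lem}\label{lem:limit}
Suppose that $X$ is smooth. If $(\f_i)$ is a sequence in $\cH(X)$ and $\ddc\f_i$
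converges weakly to a class $\alpha$, then $\alpha=\ddc\f$ for some
$\f\in\PSH(X)$.
\end{lem}
\begin{proof}
Resolving the singularities of a projective closure of $X$ by blowups at
infinity, we get a smooth compactification $\bar X$ and an effective very ample
divisor $H$ with support $\bar X\setminus X$. We view each $\Hnot(\bar X,mH)$ as
a subspace of $R$, and set $\rho:=\log|\Hnot(\bar X,H)|\in\cH(X)$. If a nonzero
subspace $V\subset\Hnot(\bar X,mH)$ has base ideal $\fb$, then
\[
\log|V|(v)=m\rho(v)-v(\fb),
\]
where $v(\fb)$ is the minimum of $v$ on local generators of $\fb$ at the center
of $v$.

The effective divisors $\sum_{E\subset\bar X}\f_i(\ord_E)E$ have bounded degree,
and hence bounded coefficients. Replacing $H$ by a multiple, we may assume that
they are all at most $H$. Writing $\f_i=q_i^{-1}\log|U_i|$, we then have
$U_i\subset\Hnot(\bar X,q_iH)$, so that $\f_i(v)=\rho(v)-v(\fa_i)/q_i$, with
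$\fa_i$ the base ideal of $U_i$.

Fix an integer $c\ge1$ such that $(c-n)H-K_{\bar X}$ is ample, and set
$\cJ_{i,m}:=\cJ(\fa_i^{m/q_i})$ for $m\ge1$. By~(c), the sheaf
$\cO((m+c)H)\otimes\cJ_{i,m}$ is $0$-regular with respect to $H$, so it is
generated by its space of sections $V_{i,m}\subset\Hnot(\bar X,(m+c)H)$;
see~\cite[Theorem~1.8.5]{Laz}. Thus $\f_{i,m}:=m^{-1}\log|V_{i,m}|$ is given by
\[
\f_{i,m}(v)=\bigl(1+\tfrac cm\bigr)\rho(v)-\tfrac1m\,v(\cJ_{i,m}).
\]
By~(a) and~(b), we have $\fa_i^m\subset\cJ_{i,m}^{q_i}$ and
$\cJ_{i,2m}\subset\cJ_{i,m}^2$. Together with the bound in~(a), this gives
\begin{equation}\label{equ:reg}
\begin{gathered}
\f_{i,m}\ge\f_i+\tfrac cm\rho,\qquad\f_{i,2m}\le\f_{i,m},\\
\f_{i,m}(\ord_E)\le\f_i(\ord_E)+\tfrac1m\bigl(c\rho(\ord_E)+A(E)\bigr).
\end{gathered}
\end{equation}

Since $0\le\f_i\le\rho$, we may pass to a subnet along which $\f_i$ converges
pointwise. For fixed $m$, the subspaces $\sum_{i\ge j}V_{i,m}$ of the
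finite-dimensional space $\Hnot(\bar X,(m+c)H)$ decrease with $j$, so they are
eventually equal to a single subspace $W_m$. Then
\[
\psi_m:=m^{-1}\log|W_m|=\limsup_i\f_{i,m}.
\]
Now take the upper limit over $i$ in~\eqref{equ:reg}. The first inequality shows
that $\psi_m=\max\{\psi_m,\frac cm\rho\}\in\cH(X)$. The second shows that
$(\psi_{2^l})_l$ decreases to a function $\f\in\PSH(X)$. The first and third
give $\f(\ord_E)=\lim_i\f_i(\ord_E)$ for every $E$, and therefore
$\ddc\f=\alpha$.
\end{proof}

\subsection{Proof of Theorem A'}
The functions $\vol^\vee$ and $\vol^\vee_\infty$ on $\BBPF_1(X)$ are positive,
increasing and homogeneous of degree one. Their logarithms are thus
$1$-Lipschitz for $\de_\infty$, so $\cC_\infty(X)$ is closed. By Theorem~A, it
is complete.

Let $\f\in\cE(X)$ be the limit of a decreasing net $(\f_j)$ in $\cH(X)$. Then
$\ddc\f_j$ decreases to $\ddc\f$, and Corollary~\ref{cor:dual} shows that
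$\MA(\f)\in\cC_\infty(X)$. Hence
\[
\MA(\cH(X))\subset\MA(\cE(X))\subset\cC_\infty(X).
\]

Conversely, let $\mu\in\cC_\infty(X)$. By definition, the sequence in
Corollary~\ref{cor:min} can be chosen in $\ddc\cH(X)$. As $\cH(X)$ is stable
under multiplication by $\Q_{>0}$, we get $\f_i\in\cH(X)$ with
$\de_\infty(\MA(\f_i),\mu)\to0$. This proves density.

By Theorem~A, $\mu=\alpha^{n-1}$ for some $\alpha\in\BBPF_{n-1}(X)$, and
$\ddc\f_i\to\alpha$ for $\de_\infty$, hence weakly. If $X$ is smooth,
Lemma~\ref{lem:limit} gives $\f\in\PSH(X)$ with $\ddc\f=\alpha$. Then
$\f\in\cE(X)$ and $\MA(\f)=\mu$.\qed

\begin{thebibliography}{BBGZ13}

\bibitem[BBGZ13]{BBGZ}
R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi.
\emph{A variational approach to complex Monge--Amp\`ere equations}.
Publ. Math. IH\'ES \textbf{117} (2013), 179--245.

\bibitem[BDPP13]{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell.
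\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}. J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BFJ08]{BFJ08}
S.~Boucksom, C.~Favre and M.~Jonsson.
\emph{Valuations and plurisubharmonic singularities}.
Publ. RIMS \textbf{44} (2008), 449--494.

\bibitem[BFJ09]{BFJ09}
S.~Boucksom, C.~Favre and M.~Jonsson.
\emph{Differentiability of volumes of divisors and a problem of Teissier}.
J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[BJ22]{BJ}
S.~Boucksom and M.~Jonsson.
\emph{Global pluripotential theory over a trivially valued field}.
Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 647--836.

\bibitem[DF22]{DF}
N.-B.~Dang and C.~Favre.
\emph{Intersection theory of nef b-divisor classes}.
Compos. Math. \textbf{158} (2022), 1563--1594.

\bibitem[Dem92]{Dem}
J.-P.~Demailly.
\emph{Regularization of closed positive currents and intersection theory}.
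J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[DEL00]{DEL}
J.-P.~Demailly, L.~Ein and R.~Lazarsfeld.
\emph{A subadditivity property of multiplier ideals}.
Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[Dis73]{Dis}
V.~I.~Diskant.
\emph{A generalization of Bonnesen's inequalities}.
Soviet Math. Dokl. \textbf{14} (1973), 1728--1731.

\bibitem[JW26]{JW}
M.~Jonsson and Y.~Wu.
\emph{The space of polarized compactifications of an affine variety}.
arXiv:2610.21838 (2026).

\bibitem[Lan04]{Lan}
A.~Langer.
\emph{Moduli spaces of sheaves in mixed characteristic}.
Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld.
\emph{Positivity in algebraic geometry I, II}. Springer, 2004.

\bibitem[LX19]{LX}
B.~Lehmann and J.~Xiao.
\emph{Positivity functions for curves on algebraic varieties}.
Algebra Number Theory \textbf{13} (2019), 1243--1279.

\bibitem[Sim94]{Sim}
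C.~Simpson.
\emph{Moduli of representations of the fundamental group of a smooth projective
variety I}. Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem[Xia17]{Xiao}
J.~Xiao.
\emph{Characterizing volume via cone duality}.
Math. Ann. \textbf{369} (2017), 1527--1555.

\end{thebibliography}
\end{document}
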